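\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Rigid modules and arcs]{Rigid modules, filtrations, and arcs in a punctured disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Felikson and Tumarkin that the real Schur roots of a $2$-complete acyclic quiver are in bijection with the arcs in a punctured disc. We filter a rigid module by the modules of disjoint arcs and show that a filtration with the fewest factors splits. The proof uses no cluster algebras, no perpendicular categories, and no transitivity theorem for exceptional sequences or for factorizations of a Coxeter element.
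\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

Let $Q$ be an acyclic quiver with vertices $1,\dots,n$, numbered so that every arrow $i\to j$ has $i<j$. By a \emph{module} we mean a finite-dimensional representation of $Q$ over an algebraically closed field $k$. A module is \emph{rigid} if it has no self-extensions, and \emph{exceptional} if it is also indecomposable. The dimension vectors of exceptional modules are the \emph{real Schur roots}. They are known to be described by curves in a disc, and our concern is the reason for this:
\begin{itemize}
\item \emph{How does one get directly from an exceptional module to a curve without self-intersections?}
\end{itemize}

Let $D$ be a closed round disc with punctures $p_1,\dots,p_n$ lying from left to right on its horizontal diameter. Let $O$ be the lowest point of $D$, and let the \emph{ray} $\ell_i$ be the vertical segment going up from $p_i$ to $\partial D$. An \emph{arc} is an embedded path from $O$ to a puncture which otherwise avoids $\partial D$ and the punctures. Arcs are taken up to isotopy. If an arc $\gamma$ crosses $\ell_{i_1},\dots,\ell_{i_l}$ in this order and ends at $p_j$, its \emph{reflection} and its \emph{root} are
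\begin{equation}\label{read}
r(\gamma)=s_{i_1}\cdots s_{i_l}\,s_j\,s_{i_l}\cdots s_{i_1},
\qquad
\alpha(\gamma)=\pm s_{i_1}\cdots s_{i_l}(v_j).
\end{equation}
Here $v_i$ and $s_i$ are the simple roots and simple reflections of $Q$, and the sign is chosen to make the root positive. In~\cite{LL}, K.-H.~Lee and K.~Lee made a conjecture which, in the disc model of~\cite{FT}, reads as follows.

\begin{conj}[\cite{LL}]
A vector is a real Schur root if and only if it is the root of an arc.
\end{conj}

Call $Q$ \emph{$2$-complete} if any two vertices are joined by at least two arrows. Lee and Lee settled the $2$-complete case with $n=3$. In~\cite{FT}, Felikson and Tumarkin treated all $2$-complete quivers and obtained a bijection. In~\cite{Ng}, Nguyen proved the conjecture for all acyclic quivers, including valued ones, which we do not consider. We give a new proof of the following statement.

\begin{theorem}\label{main}
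Let $Q$ be an acyclic quiver.
\begin{enumerate}
\item The roots of the arcs in $D$ are exactly the real Schur roots of $Q$.
\item If $Q$ is $2$-complete, then $\gamma\mapsto\alpha(\gamma)$ is a bijection from the arcs in $D$ to the real Schur roots.
\end{enumerate}
\end{theorem}

Part (2) is the main theorem of~\cite{FT}, where the bijection is written in the inverse direction: a reflection $r$ is sent to the arc $\gamma_r$ from which $r$ is read.

The plan is as follows. Sliding one arc over a neighbouring one corresponds to a mutation of modules, so every arc carries an exceptional module. Conversely, any module is filtered by simple modules, and these belong to disjoint arcs. For a rigid module, we take a filtration by modules of disjoint arcs with as few factors as possible. If two factors had an extension, slides would reduce the number of factors. So the filtration splits, and an indecomposable rigid module belongs to a single arc.

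Let us compare this with earlier proofs. The argument of~\cite{FT} identifies real Schur roots with positive $\mathbf c$-vectors~\cite{N,NCh} and analyses $Y$-seeds using~\cite{Se,ST}. The shortest proofs we know are a variant noted at the end of~\cite{FT} and the proof in~\cite{Ng}. Both quote the theorem of Igusa and Schiffler~\cite{IS} that a real root is Schur exactly when its reflection is a prefix of the Coxeter element, and~\cite{Ng} also quotes the transitivity of the braid group on the shortest reflection factorizations of that element. The criterion of~\cite{IS} rests in turn on Crawley-Boevey's theory of complete exceptional sequences~\cite{C}, which uses perpendicular categories; see also~\cite{HK}. We neither quote nor reprove these theorems. In particular, a given exceptional module never has to be completed to an exceptional sequence, and we need not know beforehand that its dimension vector is a root. Our inputs are the textbook facts in Sections~\ref{s-roots} and~\ref{s-modules} and the generation of the mapping class group of $D$ by half-twists.

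The descent is modelled on the algorithm of Derksen and Weyman~\cite[Section~4]{DW} for the canonical decomposition of a dimension vector. From it we take the idea of bringing a closest pair with extensions together and then solving a two-vertex problem (for which see also~\cite[Section~4]{Sch}). We run the descent on the submodules of one rigid module, so that imaginary roots and the theory of general representations are not needed, and we observe that each step is a sequence of slides.

Section~\ref{s-alg} contains the algebraic preliminaries. The two inclusions in Theorem~\ref{main}(1) are proved in Sections~\ref{s-arcs} and~\ref{s-converse}. In Section~\ref{s-bij} we show that, for a $2$-complete quiver, an arc is determined by its root.

\section{Exceptional modules and reflections}\label{s-alg}

In this section we fix notation and recall two classical lemmas, together with their short proofs.

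\subsection{Roots}\label{s-roots}
Let $b_{ij}$ be the number of arrows $i\to j$, and let $v_1,\dots,v_n$ be the standard basis of $\Z^n$. Put
$$\chi(x,y)=\sum_i x_iy_i-\sum_{i<j}b_{ij}x_iy_j,\qquad (x,y)=\chi(x,y)+\chi(y,x),$$
and $q(x)=\chi(x,x)$. A vector $u$ with $q(u)=1$ defines the reflection $r_u(x)=x-(x,u)u$, which preserves $q$ and determines $u$ up to sign. The reflections $s_i=r_{v_i}$ generate the Weyl group $W$, and $wr_uw^{-1}=r_{w(u)}$ for $w\in W$. If $Q$ is $2$-complete, then $W$ has the presentation $\langle s_1,\dots,s_n\mid s_i^2=1\rangle$, see~\cite[Proposition~3.13]{Kac}.

\subsection{Modules}\label{s-modules}
Write $[X]$ for the dimension vector of $X$, and $\Ext$ for $\Ext^1$. Besides the Krull--Schmidt theorem, we use three basic facts (see e.g.~\cite{DW2}).
\begin{itemize}
\item[(A)] $\chi([X],[Y])=\dim\Hom(X,Y)-\dim\Ext(X,Y)$.
\item[(B)] $\Ext^2$ vanishes. Thus $\Ext(X,Y)$ maps onto $\Ext(X',Y')$ whenever $X'$ is a submodule of $X$ and $Y'$ is a quotient of $Y$.
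\item[(C)] Rigid modules with the same dimension vector are isomorphic, because their orbits are open in the same affine space.
\end{itemize}
Put $d(X,Y)=\dim\Hom(X,Y)+\dim\Ext(X,Y)$, and write $X\perp Y$ if $d(X,Y)=0$. If $X,Y,Z$ are the terms of a short exact sequence, \emph{in any order}, then the long exact sequences give
\begin{equation}\label{rule}
\begin{aligned}
T\perp X&\ \Longrightarrow\ d(T,Y)=d(T,Z),\\
X\perp T&\ \Longrightarrow\ d(Y,T)=d(Z,T).
\end{aligned}
\end{equation}
An \emph{exceptional sequence} is a sequence $(E_1,\dots,E_m)$ of exceptional modules with $E_j\perp E_i$ for $i<j$. The simple modules $(S_1,\dots,S_n)$ form one.

\begin{lemma}[Happel -- Ringel, cf.~{\cite[Lemma~4.1]{HR}}]\label{HR}
If $\Ext(Y,X)=0$, then the image $I$ of any map $X\to Y$ is isomorphic to a direct summand of $X\oplus Y$. In particular, if $X$ and $Y$ are also indecomposable, every nonzero map $X\to Y$ is injective or surjective.
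\end{lemma}

\begin{proof}
By (B), the sequence $0\to I\to Y\to Y/I\to0$ is the pushout along $X\to I$ of some sequence $0\to X\to Z\to Y/I\to 0$. The pushout square gives an exact sequence $0\to X\to I\oplus Z\to Y\to0$, which splits. In the indecomposable case a nonzero $I$ therefore has $X$ or $Y$ as a summand, and we compare dimensions.
\end{proof}

\begin{cor}\label{pair}
\begin{enumerate}
\item A module $X$ is exceptional if and only if $d(X,X)=1$.
\item If $(A,B)$ is an exceptional sequence, then $\Hom(A,B)=0$ or $\Ext(A,B)=0$. Hence $\Ext(A,B)\ne0$ if and only if $([A],[B])<0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $X$ is exceptional, then $\End X$ is a division algebra by Lemma~\ref{HR}, so it equals $k$. The converse is clear.

(2) A nonzero map $A\to B$ is injective or surjective. By (B), it makes $\Ext(A,B)$ a quotient of $\Ext(B,B)=0$ or of $\Ext(A,A)=0$. The last claim follows from (A), as $B\perp A$.
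\end{proof}

\subsection{Mutation}
Reflections of dimension vectors lift to exceptional sequences.

\begin{lemma}[cf.~\cite{C}]\label{mutation}
Let $(\dots,A,B,\dots)$ be an exceptional sequence. Then there are exceptional sequences $(\dots,C,A,\dots)$ and $(\dots,B,C',\dots)$, with the other terms unchanged, such that $[C]=\pm r_{[A]}[B]$ and $[C']=\pm r_{[B]}[A]$.
\end{lemma}

\begin{proof}
By vector space duality it suffices to construct $C$. Put $h=d(A,B)$.

If $\Hom(A,B)=0$, let $0\to B\to C\to A^h\to0$ be the extension given by a basis of $\Ext(A,B)$. Its connecting map $\Hom(A,A^h)\to\Ext(A,B)$ is bijective.

Otherwise $\Ext(A,B)=0$. Let $f\colon A^h\to B$ be given by a basis of $\Hom(A,B)$, so that $\Hom(A,f)$ is bijective. If $f$ is onto, let $C$ be its kernel. If not, its image is isomorphic to some $A^e$ by Lemma~\ref{HR}. Every map $A\to B$ lands in this image, so $e=h$ and $f$ is injective. In that case let $C$ be its cokernel.

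In all cases $A^h,B,C$ are the terms of a short exact sequence, $[C]=\pm r_{[A]}[B]$, and applying $\Hom(A,-)$ shows that $A\perp C$. Since also $B\perp A$, rule~\eqref{rule} gives $d(C,C)=d(B,C)=d(B,B)=1$, so $C$ is exceptional. By the same rule, $C$ inherits from $A$ and $B$ the required orthogonality with the other terms.
\end{proof}

\section{Arcs as Schur roots}\label{s-arcs}

The purpose of this section is to attach an exceptional module to each arc. The topology involved is the classical action of the braid group, cf.~\cite{Bes,Ng}.

\subsection{Fans and slides}
Recording the rays crossed by a loop defines a homomorphism $\pi_1(D\setminus\{p_1,\dots,p_n\},O)\to W$. It sends the clockwise loop $\hat\gamma$ closely surrounding an arc $\gamma$ to $r(\gamma)$. So $r(\gamma)$ and $\pm\alpha(\gamma)$ depend only on the isotopy class of $\gamma$.

\begin{definition}
A \emph{fan} is a sequence of arcs $(\gamma_1,\dots,\gamma_m)$, $m\le n$, which meet only at $O$ and leave $O$ in clockwise order. The \emph{standard fan} $F_0$ consists of the segments $Op_1,\dots,Op_n$.
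\end{definition}

Let $(\dots,\gamma,\delta,\dots)$ be a fan. Following $\hat\gamma$ until it is almost back at $O$, and then following $\delta$, we get an arc $\delta'$ and a new fan $(\dots,\delta',\gamma,\dots)$, see Fig.~\ref{f-slide}. We call this the \emph{slide} of $\delta$ over $\gamma$. The mirror construction slides $\gamma$ over $\delta$ and gives a fan $(\dots,\delta,\gamma',\dots)$. We have $r(\delta')=r(\gamma)r(\delta)r(\gamma)$ and $r(\gamma')=r(\delta)r(\gamma)r(\delta)$, so
\begin{equation}\label{slide}
\alpha(\delta')=\pm r_{\alpha(\gamma)}\,\alpha(\delta),\qquad
\alpha(\gamma')=\pm r_{\alpha(\delta)}\,\alpha(\gamma).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw (-1.6,0)--(1.6,0);
\fill (0,0) circle (1.5pt) node[below] {\small $O$};
\fill (-0.6,1.6) circle (2pt);
\fill (0.9,1.6) circle (2pt);
\draw[dashed] (-0.6,1.6)--(-0.6,2.7) (0.9,1.6)--(0.9,2.7);
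\draw[thick] (0,0)--(-0.6,1.6);
\node at (-0.15,1.1) {\small $\gamma$};
\end{scope}}
\draw[thick] (0,0)--(0.9,1.6);
\node at (0.85,1) {\small $\delta$};
\draw[->] (2.3,1.3)--(3.4,1.3);
\draw[thick] (6,0) .. controls (4.4,1) and (4.5,2.2) .. (5.4,2.2)
 .. controls (6,2.2) and (6.5,2) .. (6.9,1.6);
\node at (6.2,2.4) {\small $\delta'$};
\end{tikzpicture}
\caption{The slide of $\delta$ over $\gamma$.}\label{f-slide}
\end{figure}

\begin{lemma}\label{fans}
Up to isotopy, every fan is obtained from $F_0$ by slides followed by deletion of arcs.
\end{lemma}

\begin{proof}
Consider the homeomorphisms of $D$ which fix $\partial D$ pointwise and permute the punctures. Up to isotopy, they are generated by the half-twists $\sigma_i$ along the segments $p_ip_{i+1}$, see~\cite[Section~9.1]{FM}. The fan $\sigma_i^{\pm1}F_0$ differs from $F_0$ by one slide, so $g\sigma_i^{\pm1}F_0$ differs from $gF_0$ by one slide for any such homeomorphism $g$. By induction, every $gF_0$ is obtained from $F_0$ by slides. Finally, cutting $D$ along any fan of $m$ arcs leaves a disc with $n-m$ punctures, so some $g$ takes the first $m$ arcs of $F_0$ to that fan.
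\end{proof}

\subsection{A module from an arc}
We now match slides with mutations.

\begin{prop}\label{arc-module}
For every arc $\gamma$ there is an exceptional module $E(\gamma)$, unique up to isomorphism, with $[E(\gamma)]=\alpha(\gamma)$. The modules of the arcs of a fan form an exceptional sequence.
\end{prop}

\begin{proof}
The roots of $F_0$ are the dimension vectors of an exceptional sequence, namely $(S_1,\dots,S_n)$. This property of a fan is preserved by deletions, and also by slides, in view of~\eqref{slide} and Lemma~\ref{mutation}. By Lemma~\ref{fans} it holds for all fans, including single arcs. Uniqueness is (C).
\end{proof}

\section{Schur roots as arcs}\label{s-converse}

Throughout this section $M$ is a nonzero rigid module. We show that it is a direct sum of modules of arcs.

\subsection{Fan filtrations}

\begin{definition}
A \emph{fan filtration} of $M$ consists of a fan $(\gamma_1,\dots,\gamma_m)$ and submodules
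$$M=M_0\supset M_1\supset\dots\supset M_m=0,\qquad M_{i-1}/M_i\cong E_i^{a_i},$$
where $E_i=E(\gamma_i)$. Its \emph{weight} is $a_1+\dots+a_m$. Arcs with $a_i=0$ are always deleted.
\end{definition}

A fan filtration exists: take the standard fan, and let $M_i$ be the part of $M$ supported on the vertices $i+1,\dots,n$.

\begin{lemma}\label{subquotient}
In a fan filtration, each subquotient $M_{i-1}/M_{i+1}$ is rigid.
\end{lemma}

\begin{proof}
Let $U$ be a submodule of a rigid module $X$ with $U\perp X/U$. Then
$$\Ext(U,U)\cong\Ext(U,X),\qquad \Ext(X/U,X/U)\cong\Ext(X,X/U),$$
and both spaces vanish by (B). So $U$ and $X/U$ are rigid. Apply this to $M_{i-1}\subset M$ and then to $M_{i+1}\subset M_{i-1}$. The orthogonality holds because $(E_1,\dots,E_m)$ is an exceptional sequence.
\end{proof}

\subsection{Two neighbouring arcs}
The next lemma is a form of the Euclidean algorithm.

\begin{lemma}\label{descent}
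If a fan filtration of $M$ has $\Ext(E_i,E_{i+1})\neq0$ for some $i$, then $M$ has a fan filtration of smaller weight.
\end{lemma}

\begin{proof}
Put $N=M_{i-1}/M_{i+1}$. Name the vectors $[E_i],[E_{i+1}]$ as $\alpha,\beta$ so that their multiplicities $c_0,c_1$ satisfy $c_0\ge c_1>0$. Thus $[N]=c_0\alpha+c_1\beta$, and $h=-(\alpha,\beta)\ge1$ by Corollary~\ref{pair}. Starting from $u_0=-\beta$ and $u_1=\alpha$, define
$$u_{t+1}=hu_t-u_{t-1},\qquad c_{t+1}=hc_t-c_{t-1}.$$
Induction on $t$ gives
$$q(u_t)=1,\qquad (u_t,u_{t+1})=h,\qquad [N]=c_tu_{t+1}-c_{t+1}u_t.$$
In particular $u_{t+1}=-r_{u_t}(u_{t-1})$. By~\eqref{slide}, for any $t$ we can use $t$ slides to replace $\gamma_i,\gamma_{i+1}$ by two arcs with roots $\pm u_t,\pm u_{t+1}$, in some order.

Since $N$ is rigid, for all $t\ge1$ we have
$$0<q([N])=c_{t-1}^2+c_t^2-hc_{t-1}c_t=c_t^2-c_{t-1}c_{t+1}.$$
So $c_{t-1}\ge c_t>0$ implies $c_{t+1}<c_t$. Hence there is a first $t\ge1$ with $c_{t+1}\le0$, and for this $t$
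$$[N]=xu_t+yu_{t+1},\qquad x=-c_{t+1}\ge0,\quad y=c_t>0.$$

As combinations of the independent vectors $\alpha$ and $\beta$, the vector $u_t\ne0$ has nonnegative coefficients and $u_{t+1}$ has positive ones. Indeed, if $h=1$, then $t=1$ and $u_2=\alpha+\beta$. If $h\ge2$, this follows by induction from $u_1-u_0=\alpha+\beta$ and $u_{l+1}-u_l=(u_l-u_{l-1})+(h-2)u_l$. Adding up the coefficients of $[N]$, we get
$$c_0+c_1\ge x+2y>x+y.$$

The modules $X,Y$ of the two new arcs thus have $[X]=u_t$ and $[Y]=u_{t+1}$. They form an exceptional sequence in some order, and $(u_t,u_{t+1})>0$. So $X^x\oplus Y^y$ is rigid by Corollary~\ref{pair}, and it is isomorphic to $N$ by (C). Replace $M_i$ by the preimage in $M_{i-1}$ of $X^x$ or $Y^y$, whichever belongs to the later arc. This is a fan filtration of smaller weight.
\end{proof}

\subsection{Filtrations of minimal weight}
It remains to deal with extensions between modules that are not neighbours.

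\begin{theorem}\label{split}
For every nonzero rigid module $M$ there is a fan $(\gamma_1,\dots,\gamma_m)$ such that $M\cong E(\gamma_1)^{a_1}\oplus\dots\oplus E(\gamma_m)^{a_m}$ for some $a_i>0$.
\end{theorem}

\begin{proof}
It suffices to show that a fan filtration of minimal weight has $\Ext(E_i,E_j)=0$ for all $i<j$, since it then splits. Suppose not. Among all filtrations of minimal weight and all pairs $i<j$ with $\Ext(E_i,E_j)\ne0$, choose one with $j-i$ least. By Lemma~\ref{descent}, $j>i+1$.

Neighbours with $E_l\perp E_{l+1}$ can be interchanged without changing the weight. Indeed, their roots are orthogonal, so a slide just swaps the two modules, and $M_{l-1}/M_{l+1}$ is the direct sum of its two layers.

By Corollary~\ref{pair}, $\Hom(E_i,E_j)=0$. Let $t\le j$ be the first index after $i$ with $\Hom(E_i,E_t)=0$. For $i<l<t$ there is a nonzero map $E_i\to E_l$. It is not injective, since otherwise $\Ext(E_l,E_j)=0$ would map onto $\Ext(E_i,E_j)$ by (B). So it is surjective by Lemma~\ref{HR}. Thus every $E_l$ with $i\le l<t$ is a quotient of $E_i$, and therefore $\Hom(E_l,E_t)=0$. With the minimality of $j-i$, this gives
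$$E_l\perp E_t\qquad\text{for } i\le l<t,\quad (l,t)\ne(i,j).$$
If $t<j$, move $E_t$ to the left past $E_{t-1},\dots,E_i$. If $t=j$, move it past $E_{j-1}$. In both cases the modules $E_i$ and $E_j$ come closer, a contradiction.
\end{proof}

\begin{example}
Let $n=3$ and $b_{12}=b_{13}=b_{23}=2$. For the exceptional module of dimension vector $(6,1,2)$, three applications of Lemma~\ref{descent} give
\begin{align*}
6v_1+v_2+2v_3&=(2,1,0)+4v_1+2v_3\\
&=(2,1,0)+2\,(2,0,1)=(6,1,2),
\end{align*}
with weights $9,7,3,1$. Each step is one slide, and the final arc has reflection $s_1s_3s_2s_3s_1$.
\end{example}

\section{The bijection for $2$-complete quivers}\label{s-bij}

In this section we recover an arc from its reflection and finish the proof of the main theorem.

\subsection{An arc from its reflection}
We use the standard method of normal coordinates for curves.

\begin{lemma}\label{injective}
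If $Q$ is $2$-complete, then arcs with the same reflection are isotopic.
\end{lemma}

\begin{proof}
Draw an arc $\gamma$ transversally to the rays, with as few crossings as possible, and cut $D$ along the rays. We get a disc $D'$ whose boundary contains, in order, the point $L_0=\{O\}$ and disjoint intervals $L_1,\dots,L_n$. Here $L_i$ consists of the two copies of $\ell_i$, and $D$ is recovered by folding each $L_i$ at its midpoint $p_i$. In the notation of~\eqref{read}, $\gamma$ becomes a family of disjoint chords joining $L_0$ to $L_{i_1}$, then $L_{i_1}$ to $L_{i_2}$, and so on, ending at $p_j\in L_j$. The set of chord ends on $L_i$ is symmetric about $p_i$.

No chord has both ends on one $L_i$. Otherwise take an innermost such chord, so that no chord end lies between its ends. If $p_i$ lies strictly between them, then by symmetry the fold identifies them and $\gamma$ contains a circle, which is impossible. If not, the chord and a piece of $\ell_i$ bound an empty disc in $D$. Pushing $\gamma$ across it removes two crossings, or one if the chord ends at $p_i$. This contradicts minimality.

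Hence the word for $r(\gamma)$ in~\eqref{read} has no two equal adjacent letters. By the presentation of $W$, this word is determined by $r(\gamma)$. So is, therefore, the number of chords between any two of $L_0,\dots,L_n$.

These numbers determine the arc. Go around $\partial D'$ starting at $O$, writing an opening bracket at the first end of each chord and a closing bracket at the second. As the chords are disjoint and none joins $L_i$ to itself, on each $L_i$ the closing brackets precede the opening ones. So the numbers determine the sequence of brackets, which determines how the ends are paired. Two arcs with the same reflection can thus be moved, by shifting their crossings along the rays, so that their chords have the same pairs of ends. Two such systems of disjoint chords are isotopic relative to $\partial D'$, and the isotopy descends to $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
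By Proposition~\ref{arc-module}, the root of every arc is a real Schur root. By Theorem~\ref{split}, every exceptional module is isomorphic to some $E(\gamma)$, so every real Schur root is the root of an arc. This proves (1). Since $r(\gamma)=r_{\alpha(\gamma)}$, part (2) follows from (1) and Lemma~\ref{injective}.\qed

\subsection{A further question}
Felikson and Tumarkin also determine, for $2$-complete quivers, which fans come from $Y$-seeds. That result is not needed above, and we have not reproved it.

\begin{question}
Can their description of $Y$-seeds be obtained from fan filtrations, without the criterion of~\cite{ST}?
\end{question}

\begin{thebibliography}{DW2}

\bibitem[Bes]{Bes} D.~Bessis, \emph{A dual braid monoid for the free group}, J. Algebra 302 (2006), 55--69.

\bibitem[C]{C} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, Amer. Math. Soc., 1993, 117--124.

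\bibitem[DW1]{DW} H.~Derksen, J.~Weyman, \emph{On the canonical decomposition of quiver representations}, Compositio Math. 133 (2002), 245--265.

\bibitem[DW2]{DW2} H.~Derksen, J.~Weyman, \emph{An introduction to quiver representations}, Grad. Stud. Math. 184, Amer. Math. Soc., 2017.

\bibitem[FM]{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FT]{FT} A.~Felikson, P.~Tumarkin, \emph{Acyclic cluster algebras, reflection groups, and curves on a punctured disc}, Adv. Math. 340 (2018), 855--882.

\bibitem[HR]{HR} D.~Happel, C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[HK]{HK} A.~Hubery, H.~Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. 18 (2016), 2273--2313.

\bibitem[IS]{IS} K.~Igusa, R.~Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra 323 (2010), 2183--2202.

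\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[LL]{LL} K.-H.~Lee, K.~Lee, \emph{A correspondence between rigid modules over path algebras and simple curves on Riemann surfaces}, arXiv:1703.09113.

\bibitem[N]{N} K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013), 1313--1367.

\bibitem[NCh]{NCh} A.~N\'ajera Ch\'avez, \emph{On the $\mathbf c$-vectors of an acyclic cluster algebra}, Int. Math. Res. Not. 2015, 1590--1600.

\bibitem[Ng]{Ng} S.~D.~Nguyen, \emph{A proof of Lee-Lee's conjecture about geometry of rigid modules}, arXiv:2102.11827.

\bibitem[Sch]{Sch} A.~Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, arXiv:math/9911014.

\bibitem[Se]{Se} A.~Seven, \emph{Cluster algebras and symmetric matrices}, Proc. Amer. Math. Soc. 143 (2015), 469--478.

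\bibitem[ST]{ST} D.~Speyer, H.~Thomas, \emph{Acyclic cluster algebras revisited}, Algebras, quivers and representations, Abel Symp. 8, Springer, 2013, 275--298.

\end{thebibliography}
\end{document}
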